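\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kt}{K_{\mathrm{tan}}}
\newcommand{\Kr}{K_{\mathrm{rad}}}

\begin{document}

\title[Steady generalized Ricci solitons: a short proof]{A Short Proof of the
Classification of $\mathrm{SO}(3)$-Invariant Steady Generalized Ricci Solitons
in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cochran--Womack classification of rotationally
symmetric steady generalized Ricci solitons in dimension three. The asymptotic
cone comes from the energy of a damped oscillator, and the singularities come
from a Lane--Emden type equation for a Bismut sectional curvature.
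\end{abstract}

\maketitle

\section{Introduction}

A \emph{steady generalized Ricci soliton} is a connected Riemannian manifold
$(M,g)$ with a closed $3$-form $H$ such that, for some vector field $X$,
\begin{equation}\label{eq:soliton}
  \Ric-\tfrac14H^2+\tfrac12\mathcal L_Xg=0,\qquad d^*H+i_XH=0 .
\end{equation}
Here $H^2(U,V)=2\langle i_UH,i_VH\rangle$. One speaks of a \emph{gradient}
soliton when $X=\nabla f$. Solitons generate self-similar solutions of the
generalized Ricci flow, for which we refer to \cite{GFS}.

The purpose of this note is to reprove the following two theorems of Cochran
and Womack \cite{CW}.

\begin{thm}\label{thm:main}
To each $\lambda\in\R$ there corresponds a smooth steady gradient soliton
\[
  g_\lambda=dt^2+\phi(t)^2g_{S^2},\qquad H_\lambda=\sqrt2\,e^{f(t)}\,dV_{g_\lambda}
\]
on a ball $\{t<L\}\subseteq\R^3$, with the following properties.
\begin{itemize}
\item[(a)] For $\lambda<0$ we have $L=\infty$, so $g_\lambda$ is a complete
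metric on $\R^3$.
\item[(b)] For $\lambda=0$ we have $L=\infty$, and the complete metric $g_0$ is
asymptotic to the cone $dt^2+\frac13t^2g_{S^2}$.
\item[(c)] For $\lambda>0$, $\lambda\ne2$, we have $L<\infty$, and the sectional
curvature of the planes tangent to the orbits tends to $-\infty$ as $t\to L$.
Thus $g_\lambda$ is incomplete, with a singularity at finite distance.
\item[(d)] For $\lambda=2$ the soliton closes up smoothly to the Bismut flat $S^3$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:unique}
Let $(M^3,g,H)$ be a complete steady generalized Ricci soliton with
$H\not\equiv0$, invariant under an effective, nontransitive action of $SO(3)$.
Then it is homothetic either to $(\R^3,g_\lambda,H_\lambda)$ for some
$\lambda\le0$, or to a quotient of the Bismut flat $S^3$.
\end{thm}

The parameter is the dilaton constant
$\lambda=\Delta f-|\nabla f|^2+2e^{2f}$. When $H=0$, the rotationally symmetric
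steady soliton is due to Bryant \cite{Bryant}. For $H\neq0$, Podest\`a and
Raffero \cite{PR} constructed the local solutions for all $\lambda$, and proved
completeness and positive curvature for $\lambda<-25/2$. Pino Carmona \cite{PC}
found examples with cylindrical symmetry.

We keep the argument of \cite{CW} for part (a), which is already short. The
rest is simplified in three ways.

First, the proof of (b) in \cite{CW} combines two preliminary lemmas with the
Poincar\'e--Bendixson theorem, a Dulac multiplier, linearizations at four
equilibria, and the exclusion of boundary polycycles. We replace all of this by
the observation that $u=\log(\phi e^f)$ is a damped oscillator in the potential
$\frac32e^{2u}-u$. The variables are those of \cite[\S6]{PR}. The reduction is in
the spirit of the Emden--Fowler transformation, and the use of a Lyapunov
function to prove convergence to a cone is familiar from B\"ohm \cite{Bohm} and
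Gastel--Kronz \cite{GK}.

Second, the proof of (c) in \cite{CW} uses a monotone quantity $J$, given by an
explicit formula, and a case analysis at $t=L$. We show that the Bismut
curvature $K$ of the orbit planes and the function $v=\phi e^{-f/2}$ satisfy the
closed system
\[
  4v''=(2K-\lambda)v,\qquad (v^4K')'=-4v^4K^2 .
\]
The second equation is equivalent to the monotonicity formula of \cite{CW}; see
Remark \ref{rmk:J}. In this form it forces $K\to-\infty$ directly, and the
system also shows that $\lambda$ determines the solution.

Third, one variant of the Riccati estimate of \cite{CW} gives both $L<\infty$ in
(c) and the fixed point needed for Theorem \ref{thm:unique}. Separate arguments
for the three signs of $\lambda$ are no longer needed.

Apart from textbook facts, the only result we quote is the local existence
statement of \cite{PR}, which is also the starting point of \cite{CW}.

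\section{Results}

We first recall the reduction to ODEs from \cite{PR,CW}. In dimension three we
can write $H=\eta\,dV_g$ locally, and the second equation of \eqref{eq:soliton}
becomes $d\eta=\eta X^\flat$. Along any path this is a linear ODE for $\eta$, so
a form $H\not\equiv0$ has no zeros. If we orient $M$ by $H$, then
\eqref{eq:soliton} is equivalent to
\begin{equation}\label{eq:reduced}
  H=\sqrt2\,e^f dV_g,\qquad X=\nabla f,\qquad \Ric+\nabla^2f=e^{2f}g
\end{equation}
for a function $f$. The homothety $(g,H)\mapsto(\alpha g,\alpha H)$ subtracts
$\frac12\log\alpha$ from $f$.

The metric $g=dt^2+\phi^2g_{S^2}$ has sectional curvatures $\Kr=-\phi''/\phi$
and $\Kt=(1-\phi'^2)/\phi^2$. For $f=f(t)$, the last equation of
\eqref{eq:reduced} reads
\begin{equation}\label{eq:second}
  2\Kr+f''=e^{2f}=\Kr+\Kt+\frac{\phi'}{\phi}f' .
\end{equation}
In the variables $a=\phi'/\phi$, $b=1/\phi$, $c=e^f$ and $h=2a-f'$, this is
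equivalent to
\begin{equation}\label{eq:system}
  a'=b^2-c^2-ah,\qquad b'=-ab,\qquad c'=(2a-h)c,\qquad h'=-2a^2-c^2 .
\end{equation}
By a \emph{solution} we mean a solution of \eqref{eq:system} with $b,c>0$. The
two middle equations preserve this condition. Differentiation shows that
\begin{equation}\label{eq:cons}
  h^2+\lambda=2a^2+2b^2+c^2
\end{equation}
for a constant $\lambda$, which is the dilaton constant.

Call a solution \emph{regular} if $\phi$ and $f$ extend smoothly across $t=0$ as
an odd and an even function, with $\phi'(0)=1$ and $f(0)=0$. These are the usual
conditions for smoothness at the center of a ball, together with a choice of
scale. Put $q=\phi'''(0)$. As $t\to0$ both curvatures tend to $-q$, so
$f''(0)=1+2q$ by \eqref{eq:second}. Writing \eqref{eq:cons} as
$\lambda=2\Kt+4af'-f'^2+c^2$ and letting $t\to0$ gives $\lambda=6q+5$.

\begin{prop}[{\cite[Proposition 1.2]{PR}}]\label{prop:local}
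For each $q\in\R$ there is a regular solution with $\phi'''(0)=q$ on some
interval $(0,\varepsilon)$.
\end{prop}

Thus every $\lambda\in\R$ occurs. We fix a regular solution with constant
$\lambda$, extend it to its maximal interval $(0,L)$, and let
$(g_\lambda,H_\lambda)$ be the resulting soliton. Lemma \ref{lem:pole} will show
that no choice is involved.

\subsection{Subcritical/complete solutions}
The following argument is taken from \cite{CW}.

\begin{lem}\label{lem:continue}
If $L<\infty$, then $h\to-\infty$ as $t\to L$. If $\lambda\le0$, then $h>0$ and
$L=\infty$.
\end{lem}

\begin{proof}
The function $h$ is decreasing. If $L<\infty$ and $h$ is bounded below, then
\eqref{eq:cons} bounds $(a,b,c,h)$ near $L$, so the solution continues past $L$.
This proves the first claim. When $\lambda\le0$, \eqref{eq:cons} shows that $h$
has no zeros. Since $h\sim2/t$ at the origin, $h>0$, and hence $L=\infty$.
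\end{proof}

\subsection{The critical/conical solution}
We use LaSalle's principle \cite{LaSalle} in the following form. If a forward
orbit of a smooth vector field on $\R^k$ is bounded, and a smooth function $E$
is nonincreasing along it, then the orbit approaches its $\omega$-limit set,
this set is invariant, and $E$ is constant on it.

\begin{prop}\label{prop:cone}
If $\lambda=0$, then as $t\to\infty$
\[
  \phi'\to\frac1{\sqrt3},\qquad te^f\to1,\qquad th\to3 .
\]
The rescalings $\rho^{-2}g_0$ converge to $dt^2+\frac13t^2g_{S^2}$ as
$\rho\to\infty$, smoothly on compact sets away from the vertex.
\end{prop}

\begin{proof}
Put $x=\phi'$, $y=\phi h>0$ and $u=\log(\phi e^f)$, and let a dot denote
differentiation with respect to $r=\int_1^t ds/\phi(s)$. Equations
\eqref{eq:system} and \eqref{eq:cons} become
\begin{gather}
  \dot x=1+x^2-xy-e^{2u},\qquad \dot y=xy-2x^2-e^{2u},\qquad \dot u=3x-y,
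  \label{eq:auto}\\
  y=\sqrt{2x^2+2+e^{2u}} .\label{eq:surface}
\end{gather}
By \eqref{eq:auto} we have $\ddot u+(y-x)\dot u=3+2x^2-y^2-2e^{2u}$. On the
surface \eqref{eq:surface} this is the damped oscillator
\begin{equation}\label{eq:osc}
  \ddot u+(y-x)\dot u=1-3e^{2u},\qquad y-x>0 .
\end{equation}
Its energy $E=\frac12\dot u^2+\frac32e^{2u}-u$ satisfies
$\dot E=-(y-x)\dot u^2\le0$.

It follows that $u$ and $\dot u$ are bounded for $t\ge1$. Substituting
$y=3x-\dot u$ in \eqref{eq:surface} gives
\begin{equation}\label{eq:quadratic}
  7x^2-6x\dot u+\dot u^2=2+e^{2u},
\end{equation}
so $x$ and $y$ are bounded as well. In particular $\phi\le Ct$, so $r\to\infty$
as $t\to\infty$.

By LaSalle's principle, $E$ is constant along each orbit in the $\omega$-limit
set. Such an orbit lies on the surface \eqref{eq:surface}, so it has
$\dot u\equiv0$. Then \eqref{eq:osc} gives $e^{2u}=\frac13$, and
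\eqref{eq:quadratic} together with $3x=y>0$ gives $x=1/\sqrt3$. Hence
$(x,y,e^u)\to(1/\sqrt3,\sqrt3,1/\sqrt3)$, which yields the three limits.

Finally, $\rho\,(a,b,c,h)(\rho t)$ solves \eqref{eq:system}, and its value at
$t=1$ tends to $(1,\sqrt3,1,3)$. By continuous dependence on initial data, it
converges in $C^\infty_{\mathrm{loc}}(0,\infty)$ to the conical solution
$(1,\sqrt3,1,3)/t$.
\end{proof}

\subsection{Supercritical/singular solutions}
The first lemma applies to all solutions, regular or not. It adapts the Riccati
inequality for $3h-2a$ in \cite{CW} by making the coefficient of $a$ small.

\begin{lem}\label{lem:riccati}
No solution exists on a half-line $[t_0,\infty)$ with $\inf(h^2+\lambda)>0$.
\end{lem}

\begin{proof}
Suppose one does, and write $\sigma=h^2+\lambda=2a^2+2b^2+c^2$. Since
$\inf\sigma>0$, there is $\varepsilon\in(0,\frac12]$ with
$\varepsilon(1+h^2)\le\sigma$. The function $W=h-\varepsilon a$ satisfies
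\begin{align*}
  W'&=-2a^2-\varepsilon b^2-(1-\varepsilon)c^2+\varepsilon ah\\
    &\le-\frac\varepsilon2\sigma-a^2+\varepsilon ah
     \le-\frac\varepsilon2\sigma+\frac{\varepsilon^2}4h^2
     \le-\frac\varepsilon4\sigma .
\end{align*}
Also $1+W^2\le1+2h^2+2\varepsilon^2a^2\le3\sigma/\varepsilon$. Thus
$(\arctan W)'\le-\varepsilon^2/12$, which is impossible on a half-line.
\end{proof}

Now define
\[
  K=\Kt-\tfrac12e^{2f}=b^2-a^2-\tfrac12c^2,\qquad
  \psi=e^{-f/2},\qquad v=\phi\psi .
\]
Note that $h=2v'/v$. For a regular solution, $K$ is smooth up to $t=0$, with
$K(0)=-q-\frac12=(2-\lambda)/6$.

\begin{lem}\label{lem:K}
Every solution satisfies
\begin{align}
  4v''&=(2K-\lambda)v,\label{eq:v}\\
  (v^4K')'&=-4v^4K^2,\label{eq:K}\\
  4\psi''&=2\psi^{-3}-(2K+\lambda)\psi .\label{eq:psi}
\end{align}
\end{lem}

\begin{proof}
The last equation of \eqref{eq:system}, the conservation law \eqref{eq:cons},
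and the result of eliminating $\Kr$ from \eqref{eq:second} are, respectively,
\begin{equation}\label{eq:three}
  h'=2K-2b^2,\qquad h^2+\lambda=4b^2-2K,\qquad f''-2af'=2K .
\end{equation}
The first two give $4v''/v=2h'+h^2=2K-\lambda$, which is \eqref{eq:v}.

Differentiating the second and using the first gives $K'+2hK=-2b^2f'$. The third
says that $(b^2f')'=2b^2K$. Therefore
\[
  K''+2hK'=-(4b^2+2h')K=-4K^2,
\]
which is \eqref{eq:K}. Lastly, \eqref{eq:psi} follows from
\[
  -4\psi''/\psi=2f''-f'^2=4K+4a^2-h^2=2K+\lambda-2c^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:singular}
If $\lambda>0$ and $\lambda\neq2$, then $L<\infty$ and $\Kt\to-\infty$ as
$t\to L$.
\end{prop}

\begin{proof}
Since $h^2+\lambda\ge\lambda>0$, Lemma \ref{lem:riccati} gives $L<\infty$. Hence
$h\to-\infty$ by Lemma \ref{lem:continue}. Because $K(0)\ne0$, integrating
\eqref{eq:K} gives a constant $\delta>0$ with
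\[
  v^4K'=-4\int_0^tv^4K^2\le-\delta\qquad\text{on }[L/2,L).
\]
In particular $K$ decreases there. If $K$ were bounded, the linear equation
\eqref{eq:v} would bound $v'$. Then $v=2v'/h\to0$, so $v\le C(L-t)$ and
$K'\le-\delta C^{-4}(L-t)^{-4}$. This is not integrable, a contradiction.
Therefore $K\to-\infty$.

Near $L$, equation \eqref{eq:psi} now gives $2\psi''\ge\psi^{-3}$. So $\psi$ is
convex, and hence eventually monotone. If it is eventually nondecreasing, then
$e^f=\psi^{-2}$ is bounded. If it is eventually nonincreasing, then
\[
  (2\psi'^2+\psi^{-2})'=2\psi'\,(2\psi''-\psi^{-3})\le0
\]
near $L$, and again $e^f$ is bounded. Thus $\Kt=K+\frac12e^{2f}\to-\infty$.
\end{proof}

\begin{rmk}\label{rmk:J}
The quantity $J$ of \cite{CW} equals $-\frac14v^4K'$, so \eqref{eq:K} is their
formula $J'=v^4K^2$. They also point out that $K$ is the Bismut sectional
curvature of the orbit planes. What we have added is that $J$ is itself a
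multiple of $K'$, and that \eqref{eq:v} closes the system.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The solitons exist by Proposition \ref{prop:local}. Lemma \ref{lem:continue}
gives completeness in (a) and (b), Proposition \ref{prop:cone} gives the cone,
and Proposition \ref{prop:singular} gives (c). For (d), the pair
$\phi=\sqrt2\sin(t/\sqrt2)$, $f=0$ is a regular solution with $q=-\frac12$, that
is, with $\lambda=2$. It is the only one, by Lemma \ref{lem:pole} below. Adding
the point $t=\sqrt2\,\pi$ gives the round sphere of radius $\sqrt2$ with
$H=\sqrt2\,dV_g$, which is the Bismut flat $S^3$.
\end{proof}

\subsection{Uniqueness}
We need one lemma about solutions with a pole and one about solutions without.

\begin{lem}\label{lem:pole}
A regular solution is determined by $\lambda$.
\end{lem}

\begin{proof}
The function $w=v/t$ is continuous up to $t=0$, with $w(0)=1$. Integrating
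\eqref{eq:v} and \eqref{eq:K} twice gives
\begin{align*}
  w(t)&=1+\frac14\int_0^t\Big(1-\frac st\Big)s\,\big(2K(s)-\lambda\big)w(s)\,ds,\\
  K(t)&=\frac{2-\lambda}6-4\int_0^t\!\!\int_0^s
        \Big(\frac{\xi\,w(\xi)}{s\,w(s)}\Big)^4K(\xi)^2\,d\xi\,ds .
\end{align*}
Given two regular solutions with the same $\lambda$, let $D(\tau)$ be the
supremum of $|w-\tilde w|+|K-\tilde K|$ on $[0,\tau]$. These formulas give
$D(\tau)\le C\tau^2D(\tau)$ for small $\tau$, so the pairs $(v,K)$ agree near
$0$. They determine $h=2v'/v$, then $\phi$ by the second equation of
\eqref{eq:three}, and then $e^f=\phi^2/v^2$. Away from $t=0$, ordinary ODE
uniqueness applies.
\end{proof}

\begin{lem}\label{lem:line}
No solution is defined on all of $\R$.
\end{lem}

\begin{proof}
Suppose otherwise. As $h$ is strictly decreasing, it is nonzero at some $t_0$.
Reversing $t$ changes the signs of $a$ and $h$ and preserves \eqref{eq:system},
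so we may assume $h(t_0)<0$. Then $h^2+\lambda$ is increasing on $[t_0,\infty)$,
and it is positive by \eqref{eq:cons}. This contradicts Lemma \ref{lem:riccati}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The function $f$ in \eqref{eq:reduced} is determined by $(g,H)$, so it is
invariant. An orbit of dimension three would be open and closed, and
$\mathfrak{so}(3)$ has no subalgebra of dimension two. So each orbit is a
surface or a fixed point.

Suppose there is no fixed point. As in \cite{CW}, take a unit speed geodesic
$\gamma:\R\to M$ normal to the orbit of $\gamma(0)$. The identity component
$SO(2)$ of the stabilizer of $\gamma(0)$ fixes $\gamma$ pointwise. Killing fields
have constant inner product with $\gamma'$, so $\gamma$ is normal to every orbit
it meets. Therefore $(t,A\cdot SO(2))\mapsto A\gamma(t)$ is a local
diffeomorphism $\R\times S^2\to M$. It pulls $g$ back to $dt^2+\phi^2g_{S^2}$
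with $\phi>0$ on $\R$, contradicting Lemma \ref{lem:line}.

So there is a fixed point $o$, and we rescale to make $f(o)=0$. The action on
$T_oM$ is faithful, hence standard, and $\exp_o$ is equivariant. On the largest
ball $\{t<T\}$ where $\exp_o$ is a local diffeomorphism, the pullback of $(g,H)$
is given by a regular solution. By Lemma \ref{lem:pole} it equals
$(g_\lambda,H_\lambda)$ for some $\lambda$. Either $T=\infty$, or $\phi\to0$ as
$t\to T$. In both cases $T=L$.

If $\lambda\le0$, then $\exp_o:(\R^3,g_\lambda)\to M$ is a local isometry with
complete domain, hence a covering. Its fiber over $o$ is discrete and
$SO(3)$-invariant, so it is $\{0\}$. Thus $\exp_o$ is an isometry.

If $\lambda>0$, then $L<\infty$, and every geodesic from $o$ has a conjugate
point at distance $L$. Hence $M=\exp_o\{t\le L\}$ is compact. Its curvature is
bounded, so $\lambda=2$ by Proposition \ref{prop:singular}. By continuity, $M$
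has constant curvature $\frac12$ and $f\equiv0$. It is therefore a quotient of
the Bismut flat $S^3$.
\end{proof}

\section{The Asymptotic Cone in Higher Dimensions}

Cochran and Womack also study $\Ric+\nabla^2f=e^{2f}g$ for
$g=dt^2+\phi^2g_{S^{n-1}}$, $n\ge3$, and sketch an extension of their phase plane
analysis. The oscillator gives a complete proof of their asymptotics. With
$h=(n-1)a-f'$, the equations are
\begin{gather*}
  a'=(n-2)b^2-c^2-ah,\qquad b'=-ab,\qquad c'=\big((n-1)a-h\big)c,\\
  h'=-(n-1)a^2-c^2,\qquad h^2+\lambda=(n-1)a^2+(n-1)(n-2)b^2+c^2 .
\end{gather*}

\begin{prop}
A regular solution with $\lambda\le0$ exists for all $t>0$. If $\lambda=0$, then
$\phi'\to\sqrt{(n-2)/n}$, $te^f\to1$ and $th\to n$ as $t\to\infty$.
\end{prop}

\begin{proof}
The proof of Lemma \ref{lem:continue} shows that $h>0$ and $L=\infty$. For
$\lambda=0$, define $x,y,u,r$ as in Proposition \ref{prop:cone}. Then
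\begin{gather*}
  \dot x=n-2+x^2-xy-e^{2u},\qquad \dot y=xy-(n-1)x^2-e^{2u},\qquad \dot u=nx-y,\\
  y=\sqrt{(n-1)x^2+(n-1)(n-2)+e^{2u}} .
\end{gather*}
Consequently $y>x$ and
\[
  \ddot u+(y-x)\dot u=n-2-ne^{2u}.
\]
The energy $\frac12\dot u^2+\frac n2e^{2u}-(n-2)u$ is nonincreasing, so $u$ and
$\dot u$ are bounded for $t\ge1$. Then $(nx-\dot u)^2-(n-1)x^2$ is bounded, hence
so are $x$ and $y$, and $r\to\infty$. On the $\omega$-limit set $\dot u\equiv0$,
which forces $e^{2u}=x^2=(n-2)/n$ and $y=nx>0$. The three limits follow.
\end{proof}

\end{document}
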